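# The Threshold for Dynamical Chaos in Scalar Electrodynamics with Radiative Corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy at which spatially homogeneous scalar electrodynamics becomes chaotic. It is the energy $E_*$ of the symmetric point of the effective potential, and it differs from the values given by the curvature criterion. Above $E_*$, for every coupling and every smooth even potential, we construct symbolic dynamics on infinitely many symbols and prove that the chaotic orbits have full Hausdorff dimension. For the Coleman–Weinberg potential at weak coupling, all Lyapunov exponents are exponentially small below $E_*$. Above $E_*$ the topological entropy is bounded on both sides by multiples of $(E-E_*)^{1/4}$.

## I. Introduction

An effective potential represents the quantum fluctuations of a field by a correction to its classical energy density. Inserted into the equations for homogeneous fields, it defines a mechanical system, and one may ask whether the correction makes the motion more regular. Matinyan and Müller [1] studied this question in massless scalar electrodynamics (SED). They argued that the Coleman–Weinberg vacuum [2] creates a threshold for chaos, which they placed at $e^2A^2=m_s^2/3$, where $m_s$ is the induced scalar mass.

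Their argument, like the earlier one for the Higgs potential [3] and its later extensions [4,5], uses the Toda–Brumer criterion, which identifies chaos with negative curvature of the potential. This criterion is known to be unreliable [6]. It neither proves chaos above the predicted threshold nor bounds it below.

More is known about the uncorrected system, the $x^2y^2$ model of homogeneous Yang–Mills fields [7]. It has no second meromorphic integral [8], crossing separatrices have been found numerically [9], and it has a stable periodic orbit [10]. Chirikov and Shepelyansky [11] explained its chaos heuristically by jumps of an adiabatic invariant between long excursions into the valleys of the potential. A single jump is described by the Weber equation, as in preheating and moduli trapping [12], and Brezov [13] has recently analyzed individual passages with backreaction. We know of no proof that controls infinitely many passages, or that locates the threshold in the presence of symmetry breaking.

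Here we do both. Let $E_*$ be the height of the effective potential at zero scalar field, and let $\epsilon=m_s/m_A$ be the ratio of the scalar and photon masses. In the Coleman–Weinberg theory $\epsilon^2\approx3e^2/8\pi^2$ is small. We prove that the topological entropy $h$ obeys

$$
h\le Cm_s\exp(-c/\epsilon)\quad\text{below }E_*,\qquad
h\asymp\sqrt{m_sm_A}\,\Big(\frac{E}{E_*}-1\Big)^{1/4}\quad\text{above }E_*. \tag{1}
$$

The precise ranges are given in Theorem 2. The existence of chaos above $E_*$ (Theorem 1) needs no small parameter. Throughout, $c$ and $C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

Section II treats the motion above $E_*$ for an arbitrary potential. Section III introduces the radiative corrections and proves (1). Section IV compares the outcome with the curvature criterion, and Section V states what remains open.

## II. Classical Scalar Electrodynamics Above the Symmetric Point

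### A. Equations of Motion

In the gauge $A_0=0$, Gauss' law confines a homogeneous scalar field to a line through the origin of the complex plane. Let $\rho$ be the signed coordinate on this line. Keeping all three components of the vector potential, we have

$$
H=\tfrac12\dot\rho^2+\tfrac12|\dot{\mathbf A}|^2+\tfrac12e^2\rho^2|\mathbf A|^2+V(\rho). \tag{2}
$$

In this section $V$ is any even function of class $C^3$. The angular momentum $M=|\mathbf A\times\dot{\mathbf A}|$ is conserved. At fixed $E$ and $M$, the quotient by $O(3)$ is the three-dimensional *reduced energy surface*.

We use two measures of chaos. The first, $h(E)$, is the supremum of the topological entropies of compact invariant subsets of $\{H=E\}$. The second, $\chi(E)$, is the supremum of the Lyapunov exponents of bounded orbits of energy $E$. Ruelle's inequality bounds the entropy of an invariant measure by the mean sum of its positive exponents. Together with the variational principle [14], it gives $h\le4\chi$.

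Let $E>E_*=V(0)$, and define

$$
u=\sqrt{2(E-E_*)},\qquad \kappa=\sqrt{eu}.
$$

We put $\rho=\kappa x/e$, $\mathbf A=\kappa\mathbf y/e$, $r=|\mathbf y|$, and measure time in units of $1/\kappa$. Then

$$
\ddot x=-r^2x-W'(x),\qquad \ddot{\mathbf y}=-x^2\mathbf y,\qquad
\dot x^2+|\dot{\mathbf y}|^2+r^2x^2+2W=1, \tag{3}
$$

where $W(x)=[V(\kappa x/e)-V(0)]/u^2$. Write $W=\frac12m^2x^2+G(x)$. Here $m^2$ may have either sign, and $G=O(|x|^3)$, $G'=O(x^2)$, $G''=O(|x|)$.

The scaled angular momentum is $L=Me^{1/2}u^{-3/2}$, and $\ddot r=L^2/r^3-x^2r$. For $L=0$ we use a signed coordinate $y$ near the origin and identify $(y,\dot y)$ with $(-y,-\dot y)$.

### B. Passage Through the Center

Equations (3) have the solution $x=0$, $r=(L^2+t^2)^{1/2}$, which is a constant electric field of strength $u$. Let $\Sigma$ be a small piece of the section $\dot r=0$ (or $y=0$, if $L=0$) around its point of closest approach. By the energy relation, $z=(x,\dot x)$ is a coordinate on $\Sigma$, and the symplectic form restricts to $d\dot x\wedge dx$.

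Linearizing about this solution gives

$$
\ddot x+(t^2+a)x=0,\qquad a=m^2+L^2=\frac{V''(0)}{eu}+\frac{eM^2}{u^3}. \tag{4}
$$

For the solution of (4) with data $z=(x,p)$ at $t=0$, define the asymptotic actions

$$
J_\pm(z)=\lim_{t\to\pm\infty}\frac{\dot x^2+t^2x^2}{2|t|}=c_1x^2\pm c_2xp+c_3p^2 .
$$

These are positive definite quadratic forms, exchanged by time reversal.

Equation (4) has a real solution $f$ with the differentiable asymptotics [15]

$$
f(t)\sim(k/t)^{1/2}\cos\psi,\qquad f(-t)\sim(kt)^{-1/2}\sin\psi\qquad(t\to+\infty).
$$

Here $\psi=\frac12t^2+\frac a2\ln t+\text{const}$ and $k=\sqrt{1+b^2}-b$, with $b^2=\exp(-\pi a)$. The solutions $f(t)$ and $f(-t)$ diagonalize both forms. Hence $J_+/J_-$ ranges exactly over $[\Lambda^{-1/2},\Lambda^{1/2}]$, where

$$
\Lambda=k^{-4}=\big(\sqrt{1+b^2}+b\big)^4>1. \tag{5}
$$

The two extreme values are taken on the two edges of the sector

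$$
S=\{x>0,\ |p|\le x\sqrt{c_1/c_3}\}.
$$

The number $b^2$ is Schwinger's pair-creation factor for the field $u$. What matters below is that it never vanishes.

### C. Excursions Along the Valley

For large $r$ we introduce Liouville–Green variables,

$$
\omega=(r^2+m^2)^{1/2},\qquad X=\omega^{1/2}x,\qquad Y=\dot X/\omega,\qquad X+iY=\sqrt{2I}\,\exp(-i\theta),
$$

and a corrected action and momentum,

$$
J=I+\frac{G(x)}{\omega},\qquad P=\dot r-\frac{\omega'}{2\omega}XY,\qquad \omega'=\frac r\omega .
$$

With $q=\ddot\omega/2\omega-3\dot\omega^2/4\omega^2$ we have $\dot Y=-\omega X+\omega^{-1/2}(qx-G')$. Direct differentiation gives the exact equations

$$
\begin{aligned}
\dot J&=qXY/\omega-\dot\omega\,\omega^{-2}\big(G+\tfrac12xG'\big),\\
\dot\theta&=\omega-(qx^2-xG')/2I,\\
\dot P&=L^2/r^3-\omega'I-\frac{\omega'}{2\omega}(qx^2-xG')-\Big(\frac{\omega'}{2\omega}\Big)'\dot r\,XY .
\end{aligned} \tag{6}
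$$

Consider the region $r\ge R$, $|\dot r|\le2$, $0<Ir\le2$, with $R$ large. We write $f=\mathcal O(g)$ if $f$ and its derivatives $I\partial_If$, $\partial_\theta f$, $r\partial_rf$, $\partial_{\dot r}f$ are all bounded by $Cg$.

In this region $x=\mathcal O(\sqrt{I/r})=\mathcal O(1/r)$. Since $\ddot\omega=\omega''\dot r^2+\omega'(L^2/r^3-\omega'X^2)$, we also have $q=\mathcal O(r^{-2})$. Moreover,

$$
s\equiv\ln J=\ln I+\mathcal O(r^{-3}),\qquad P=\dot r+\mathcal O(I/r).
$$

Thus $(s,\theta,r,P)$ are coordinates, and $\mathcal O$ may equally be defined with $\partial_s,\partial_\theta,r\partial_r,\partial_P$. Equations (6) become

$$
\begin{aligned}
\dot s&=\mathcal O(r^{-3}), &\qquad \dot\theta&=\omega(r)+\mathcal O(r^{-2}),\\
\dot r&=P+\mathcal O(J/r), & \dot P&=-J+L^2/r^3+\mathcal O(J/r^2).
\end{aligned} \tag{7}
$$

The energy relation reads

$$
\dot r^2+2rJ=1+O(r^{-2}), \tag{8}
$$

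so an orbit can leave the region only through $r=R$.

Let an orbit enter at $t=0$ with $r=R$, $\dot r>0$ and $J=j_1\le R^{-2}$. Let $[0,t_1]$ be the longest subinterval of $[0,3/j_1]$ on which $r\ge R$ and $\frac12\le J/j_1\le2$.

Wherever $r\le1/(8j_1)$, Eq. (8) gives $|\dot r|\ge\frac12$. These times therefore form one initial rising segment and at most one final falling segment. The remaining times contribute at most $192j_1$ to $\int r^{-2}dt$. Hence $\int_0^{t_1}r^{-2}dt\le C/R$, and integration of (7) yields

$$
\frac J{j_1}=1+O(R^{-1}),\qquad P=1-j_1t+O(R^{-1}),\qquad j_1r=j_1t-\tfrac12(j_1t)^2+O(R^{-1}). \tag{9}
$$

The last expression is negative at $j_1t=3$. The interval must therefore end with a return to $r=R$, where $P=-1+O(R^{-1})$. Consequently

$$
j_1t_1=2+O(R^{-1}),\qquad j_1^2\,[\theta(t_1)-\theta(0)]=\tfrac23+O(R^{-1}). \tag{10}
$$

For fixed $R$, the passage from $\Sigma$ to $r=R$ takes a bounded time. It is a $C^2$ local diffeomorphism at $z=0$, with linear part given by (4). Along solutions of (4) one has $\dot I/I=O(r^{-3})$, so

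$$
j_1=J_+(z)\,[1+O(R^{-2})+O_R(|z|)].
$$

By time reversal the orbit then returns to $\Sigma$, and the same relation connects $J(t_1)$ with $J_-$ at the return point. The return map $F$ is thus a $C^2$ area-preserving diffeomorphism from a punctured neighborhood of $z=0$ onto its image. We call the orbit segment from $z$ to $Fz$ an *excursion*.

Let $T(z)$ be the duration of the excursion, and $\Theta(z)$ the clockwise angle swept by $(x,\dot x)$. This vector never vanishes, so $\Theta$ is continuous. Since $x$ and $X$ have the same zeros, $\Theta$ differs from the increment of $\theta$ by $O_R(1)$. Letting first $z\to0$ and then $R\to\infty$, we obtain, with $j=J_+(z)$,

$$
J_-(Fz)\sim j,\qquad T\sim\frac2j,\qquad \max r\sim\frac1{2j},\qquad \Theta\sim\frac{2}{3j^2}\qquad(z\to0). \tag{11}
$$

### D. The Derivative of the Return Map

We next prove

$$
\|DF(z)\|\le Cj^{-2}. \tag{12}
$$

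Fix a large $R$, and shift time so that the orbit reaches $r=R$ at $t=R$. By the preceding subsection, up to the midpoint of the outer segment we have $r\asymp t$, $J\asymp j$ and $t\le C/j$. For a solution $\delta$ of the variational equations define

$$
\|\delta\|=|\delta s|+\frac{|\delta P|}{jt}+\frac{|\delta r|}{jt^2}+\frac{|\delta\theta|}{1+jt^3},\qquad \gamma(t)=t^{-2}+j .
$$

Take an initial vector $\xi$ tangent to $\Sigma$ with $|\xi|=j^{1/2}$. At $t=R$ we have $\delta x,\delta\dot x=O(j^{1/2})$. We also have $\delta r,\delta\dot r=O(j)$, because their initial values and their source term, which is proportional to $x\,\delta x$, are $O(j)$. Hence $\|\delta\|\le C$ at $t=R$.

The variation of a term $\mathcal O(g)$ is at most $Cg(1+jt^3)\|\delta\|$, and $1+jt^3\le t^3\gamma$. Equations (7) therefore give

$$
\begin{aligned}
|\delta\dot s|&\le C\gamma\|\delta\|,\\
|\delta\dot P|&\le Cj|\delta s|+Cjt\,\gamma\|\delta\|,\\
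|\delta\dot r|&\le|\delta P|+Cjt^2\gamma\|\delta\|,\\
|\delta\dot\theta|&\le C|\delta r|+C(1+jt^3)\gamma\|\delta\|.
\end{aligned}
$$

Integrating these in the order written, we find $\|\delta\|\le C\big(1+\int_R^t\gamma\|\delta\|\,dt'\big)$. Since $\int\gamma\,dt\le C$, Gronwall's inequality gives $\|\delta\|\le C$.

At the midpoint $t\asymp1/j$, so

$$
\delta I=O(j),\qquad \delta\theta=O(j^{-2}),\qquad \delta P=O(1),\qquad \delta r=O(j^{-1}),
$$

and consequently $\delta(\dot\omega/\omega)=O(j)$ and $\delta(x^2)=O(1)$. By time reversal, the same bounds hold at the midpoint for a variation $\delta'$ whose *final* value is a vector $\xi'$ tangent to $\Sigma$ at $Fz$, with $|\xi'|=j^{1/2}$.

The symplectic form is

$$
\Omega=d\dot x\wedge dx+d\dot r\wedge dr=dI\wedge d\theta+dP\wedge dr-d\Big(\frac{\dot\omega}{4\omega}\Big)\wedge d(x^2).
$$

Evaluation at the midpoint gives $|\Omega(\delta,\delta')|\le C/j$. This quantity is constant in time. At the final time it equals $\Omega(DF\xi,\xi')$, because the flow direction lies in the kernel of $\Omega$ on the energy surface. Since $\xi$ and $\xi'$ are arbitrary vectors of length $j^{1/2}$, Eq. (12) follows.

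### E. Conditions for Dynamical Chaos

A linear scattering map followed by a singular twist is also the source of chaos near saddle-center loops [16]. The coding by long excursions below follows the treatment of the Sitnikov problem [17]. We implement it by the path-crossing method for topological horseshoes [18].

**Prescribed sequences.** Fix $1<\sigma<\Lambda$. Let $(n_i)_{i\in\mathbb Z}$ be integers with

$$
n_i\ge N_0,\qquad \sigma^{-1}\le n_{i+1}/n_i\le\sigma. \tag{13}
$$

Put $j_i=(3\pi n_i)^{-1/2}$ and

$$
Q_i=\{z\in S:\ |J_+/j_i-1|\le\eta,\ \ |J_-/j_{i-1}-1|\le2\eta\}.
$$

A *crossing* of $Q_i$ is a path in $Q_i$ joining $J_+=(1-\eta)j_i$ to $J_+=(1+\eta)j_i$.

On the edges of $S$ we have $J_+=\Lambda^{\pm1/2}J_-$, whereas $j_{i+1}/j_i$ lies between $\sigma^{-1/2}$ and $\sigma^{1/2}$. We can therefore fix $\eta$ so small that the following holds:

(∗) Every path in $S$ that joins the two edges and satisfies $|J_-/j_i-1|\le2\eta$ contains a crossing of $Q_{i+1}$.

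In particular, crossings exist.

Now take a crossing of $Q_i$, with $N_0$ large. By (11), its image under $F$ satisfies $|J_-/j_i-1|\le2\eta$. Let $\phi(z)\in(-\pi/2,\pi/2)$ be the clockwise polar angle of $z\in S$. Then $\phi+\Theta$ is a continuous polar angle for $Fz$. At the two ends of the crossing it equals $2\pi n_i(1\mp\eta)^{-2}(1+o(1))$.

Hence some subpath is mapped into $S$, from one edge to the other, with $|\phi+\Theta-2\pi n_i|<\pi/2$. On this subpath $x$ has exactly $2n_i$ zeros during the excursion, since $(x,\dot x)$ always crosses the axis $x=0$ clockwise. By (∗), a further subpath is mapped onto a crossing of $Q_{i+1}$.

Let $B_i$ be the compact set of points $z\in Q_i$ with $Fz\in Q_{i+1}$ whose excursion has $2n_i$ zeros. Iterating the last step from a crossing of $Q_{-l}$ shows that

$$
\{z:\ F^iz\in B_i\ \text{ for }|i|\le l\}
$$

is nonempty. These sets are compact and decrease with $l$. Any point in their intersection realizes the whole sequence $(n_i)$.

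The constant $\Lambda$ cannot be increased for excursions close to the valley. By (11), two excursions joined at $z$ have $n_{i+1}/n_i\sim(J_-/J_+)^2$ as $z\to0$, and this ratio lies in $[\Lambda^{-1},\Lambda]$.

**Entropy and dimension.** Take $\sigma=\Lambda^{1/2}$ and $N\ge N_0$. Every sequence with values in $[N,\sigma N]$ obeys (13). The points constructed from all such sequences form a compact invariant set $\Gamma_N$. Counting zeros maps $\Gamma_N$ continuously onto a full shift on at least $(\sigma-1)N$ symbols. By the variational principle, $\Gamma_N$ carries an ergodic measure $\mu$ with entropy $h_\mu\ge\ln N-C$.

On $\Gamma_N$ we have $j\asymp N^{-1/2}$. Ruelle's inequality and (12) therefore bound the exponents $\pm\chi_\mu$ of $\mu$:

$$
\ln N-C\le h_\mu\le\chi_\mu\le\ln N+C. \tag{14}
$$

We use two theorems on ergodic measures of positive entropy for $C^2$ diffeomorphisms of compact surfaces. They apply because the restriction of $F$ to a closed disc containing $\Gamma_N$ extends to a diffeomorphism of the sphere.

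- Katok's theorem [14, Theorem S.5.9] provides hyperbolic horseshoes in every neighborhood of the support of $\mu$.
- Young's theorem [19] states that, for exponents $\pm\chi_\mu$, the infimum of the Hausdorff dimensions of sets of full measure is $2h_\mu/\chi_\mu$.

By (14), this dimension tends to 2 as $N\to\infty$. The flow direction adds one.

Finally, the return time on $\Gamma_N$ is at most $C\sqrt N$. By Abramov's formula, which divides $h_\mu$ by the mean return time, the flow has entropy at least $h_\mu/(C\sqrt N)$. For $L=0$, every estimate above depends only on a bound for the $C^3$ norm of $W$ on $[-1,1]$. Such a bound confines $a$ to a compact interval and so keeps $\Lambda$ away from 1. One value of $N$ then serves for all $W$ obeying the bound.

We collect the results of this section in the original units.

**Theorem 1.** *Let $V$ be even and $C^3$, and let $e>0$, $E>V(0)$ and $M\ge0$ be arbitrary.*

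- *(a) For each $\sigma\in(1,\Lambda)$ there is an $N_0$ such that every sequence (13) is realized by a solution with these values of $E$ and $M$, in which $\rho$ has exactly $2n_i$ zeros during the $i$-th excursion. For large $n_i$, the excursion has amplitude $\max|\mathbf A|\sim(\kappa/2e)\sqrt{3\pi n_i}$ and duration $\sim(2/\kappa)\sqrt{3\pi n_i}$.*
- *(b) The reduced energy surface contains hyperbolic horseshoes. Its bounded orbits with a positive Lyapunov exponent form a set of Hausdorff dimension 3.*
- *(c) $h(E)\ge c\kappa$, where $c>0$ depends only on a bound for $\|W\|_{C^3[-1,1]}$.*

Choosing $n_i\to\infty$ in (a) gives solutions for which $\mathbf A$ is unbounded and yet returns to a fixed ball infinitely often.

## III. Quantum Corrections and the Threshold for Chaos

### A. General Considerations

As in [1], we include the radiative corrections through the real effective potential at $\mathbf A=0$. With the vacuum energy subtracted, the one-loop potential is

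$$
V=m_s^2v^2\,U(\rho/v),\qquad U(x)=\tfrac18\Big[x^4\big(\ln x^2-\tfrac12\big)+\tfrac12\Big]. \tag{15}
$$

Here $v$ is the vacuum expectation value, and $m_s^2=5(\lambda^2+\frac3{10}e^4)v^2/4\pi^2$ for quartic coupling $\lambda$. We have

$$
m_A=ev,\qquad \epsilon=m_s/m_A,\qquad E_*=m_s^2v^2U(0)=m_s^2v^2/16 .
$$

Only the following properties of $U$ will be used:

(U) $U$ is even, $C^3$, and analytic for $x>0$. It satisfies $U(1)=U'(1)=0$ and $U''(1)=1$. For some $x_1>0$, $U''$ is negative on $(0,x_1)$ and positive on $(x_1,\infty)$.

The Higgs potential $U=\frac18(x^2-1)^2$ also satisfies (U). We fix numbers $0<K_-<1<K_+$. The constants in this section depend only on $U$ and $K_\pm$.

### B. Below the Barrier

Let $E\le K_-E_*$. Then $\rho$ cannot vanish, and we may take $\rho>0$. We now measure time in units of $1/m_s$ and energy in units of $m_s^2v^2$, and put

$$
x=\rho/v,\qquad \mathbf A/v=\epsilon x^{-1/2}\mathbf X,\qquad \dot{\mathbf A}/v=x^{1/2}\mathbf Y,\qquad P=\dot x-\epsilon\,\mathbf X\cdot\mathbf Y/2x .
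$$

The canonical one-form is $P\,dx+\epsilon\,\mathbf Y\cdot d\mathbf X$. The Poisson bracket therefore splits into slow and fast parts, $\{\ ,\ \}_{\rm s}+\epsilon^{-1}\{\ ,\ \}_{\rm f}$. With $\mathbf Z=\mathbf X+i\mathbf Y$ and $I=\frac12|\mathbf Z|^2$,

$$
H=\tfrac12\Big(P+\epsilon\frac{\mathbf X\cdot\mathbf Y}{2x}\Big)^2+U+xI=H_0+O(\epsilon),\qquad H_0=\tfrac12P^2+U(x)+xI .
$$

Choose $K_-U(0)<E_1<E_2<U(0)$. The set $\mathcal K=\{x>0,\ H_0\le E_2\}$ is compact, and $H$ is analytic in a fixed complex neighborhood of it.

**Averaging.** We remove the fast phase by Neishtadt's method [20], in Cartesian variables so that $I=0$ is included. Suppose that

$$
H=H_0+\epsilon g+\epsilon f,\qquad |f|\le\varrho,
$$

where $f$ and $g$ are $O(3)$-invariant and $g$ is also invariant under phase rotations of $\mathbf Z$. Initially $g=0$ and $\varrho=O(1)$.

Let $\bar f$ be the phase average of $f$. Integration along the phase circles solves $x\{I,\varphi\}_{\rm f}=\bar f-f$ with an $O(3)$-invariant $\varphi$ of size $O(\varrho)$. Shrink the complex neighborhood by $d\ge\epsilon$. By Cauchy's estimates, the time-one flow of $\epsilon^2\varphi$ moves points by $O(\epsilon\varrho/d)$. Provided this is small compared with $d$, it replaces $g$ by $g+\bar f$ and $\varrho$ by

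$$
C\,\frac{\epsilon}{d}\Big(1+\sup|\nabla g|+\frac\varrho d\Big)\varrho .
$$

The terms come from $\epsilon^2\{H_0,\varphi\}_{\rm s}$, from $\{\epsilon g+\epsilon f,\epsilon^2\varphi\}$, and from the second-order Taylor remainder.

A first step with $d$ independent of $\epsilon$ gives $\varrho=O(\epsilon)$. In all further steps take $d=C_1\epsilon$, with $C_1$ large. Each such step halves $\varrho$. The sum of the ratios $\varrho/d$ is bounded, so $\nabla g$ stays bounded and the total displacement is $O(\epsilon)$. After $c/\epsilon$ steps we have

$$
H=\mathcal H+O\big(\exp(-c/\epsilon)\big),\qquad \mathcal H=H_0+\epsilon g,\qquad g=O(1), \tag{16}
$$

still on a fixed complex neighborhood of $\mathcal K$.

**The averaged flow.** The polynomial invariants of $U(1)\times O(3)$ acting on $\mathbf Z$ are generated by $I$ and $\ell=|\mathbf l|^2$, where $\mathbf l=\mathbf X\times\mathbf Y$. By the theorems of Schwarz and Mather [21], a smooth invariant of a compact linear group is a smooth function of the generators, and this function can be chosen to depend continuously and linearly on the invariant. After an invariant cutoff outside $\mathcal K$, we may thus write $g=g(x,P,I,\ell)$, with derivatives bounded uniformly in $\epsilon$.

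The flow $\psi^t$ of $\mathcal H$ conserves $I$ and $\mathbf l$. Hence $w=(x,P)$ obeys a system with one degree of freedom and parameters $I,\ell$.

By (U), the derivative of $U(x)+Ix$ starts at $I\ge0$, decreases up to $x_1$, and then increases. A nonempty sublevel set of $U+Ix$ below $U(0)$ is therefore an interval with a single critical point, a nondegenerate minimum. By compactness, for small $\epsilon$ there is a critical point $w_0(I,\ell)$ of $\mathcal H$ such that

$$
(w-w_0)\cdot\nabla_w\mathcal H\ge c|w-w_0|^2\qquad\text{on }\{\mathcal H\le E_1\}.
$$

All orbits of $w$ in this set are closed and circle $w_0$ with angular velocity bounded above and below. In polar coordinates about $w_0$ the equations are smooth down to zero radius. The period $\tau$ therefore obeys $|w-w_0|\,|\nabla\tau|\le C$, where $\nabla$ refers to all initial data.

Differentiating $w(t)=w(t-n\tau)$, with $n=\lfloor t/\tau\rfloor$, and using $|\dot w|\le C|w-w_0|$, we get $|\nabla w(t)|\le C(1+t)$.

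The vector $\mathbf Z(t)$ is obtained from $\mathbf Z(0)$ by a phase rotation through $\epsilon^{-1}\int\partial_I\mathcal H\,dt$ and a spatial rotation with rotation vector $2\epsilon^{-1}\mathbf l\int\partial_\ell\mathcal H\,dt$. It follows that

$$
\|D\psi^t\|\le C(1+t)^2/\epsilon\qquad\text{on }\{\mathcal H\le E_1\}. \tag{17}
$$

**The true flow.** Let $\nu=C\exp(-c/\epsilon)$ bound the $C^1$ distance between the vector fields of $H$ and $\mathcal H$. Put $T=\nu^{-1/7}$ and $B=C(1+T)^2/\epsilon$.

An orbit $\Phi^tz$ of $H$ with $E\le K_-E_*$ stays in $\{\mathcal H\le E_1\}$. Differentiating $\psi^{t-t'}(\Phi^{t'}z)$ with respect to $t'$ and using (17) gives

$$
|\Phi^tz-\psi^tz|\le TB\nu\qquad(0\le t\le T).
$$

The coefficient matrices of the two variational equations then differ by at most $\nu'=\nu+CTB\nu/\epsilon$. Since $TB\nu'=O(\nu^{1/7}\epsilon^{-3})\to0$, Duhamel's formula gives $\|D\Phi^T\|\le2B$.

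This holds at every point of the orbit. Every Lyapunov exponent is therefore at most $T^{-1}\ln(2B)$. In the original units, with a smaller $c$,

$$
\chi(E)\le Cm_s\exp(-c/\epsilon). \tag{18}
$$

### C. Above the Barrier

Let $(1+\epsilon^2)E_*\le E\le K_+E_*$, and return to the units of Section II. Now

$$
\kappa^2=m_sm_A\sqrt{2U(0)(E/E_*-1)},
$$

so $c\,m_s^2\le\kappa^2\le Cm_sm_A$. The derivatives of $W$ are

$$
W''=\frac{m_s^2}{\kappa^2}\,U'',\qquad W'''=\frac{m_s^2}{\kappa^2}\,\frac{\kappa}{m_A}\,U''' .
$$

Both are uniformly bounded on $[-1,1]$ and on the whole accessible interval of $x$. Theorem 1(c) gives $h\ge c\kappa$.

For the matching upper bound we construct a norm on variations that grows at a bounded rate. Since $|W''|\le C$, the energy relation in (3) implies

$$
|\dot x|+|\dot{\mathbf y}|+|x|r\le C(1+|x|). \tag{19}
$$

**The region $|x|\le2$.** Take

$$
\mathcal N_1^2=(1+r^2)\,\delta x^2+\delta\dot x^2+|\delta\mathbf y|^2+|\delta\dot{\mathbf y}|^2 .
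$$

The variational equations are

$$
\delta\ddot x=-(r^2+W'')\,\delta x-2x\,\mathbf y\cdot\delta\mathbf y,\qquad \delta\ddot{\mathbf y}=-x^2\delta\mathbf y-2x\,\mathbf y\,\delta x .
$$

In $d\mathcal N_1^2/dt$ the terms $r^2\delta x\,\delta\dot x$ cancel. By (19), all other terms are $O(\mathcal N_1^2)$.

**The region $x\ge1$.** Here $\mathbf y$ is the fast variable; the region $x\le-1$ follows by symmetry. Put

$$
\mathbf X=x^{1/2}\mathbf y,\quad \mathbf Y=\dot{\mathbf X}/x,\quad \mathbf Z=\mathbf X+i\mathbf Y,\quad I=\tfrac12|\mathbf Z|^2,\quad P=\dot x-\mathbf X\cdot\mathbf Y/2x .
$$

With $q=\ddot x/2x-3\dot x^2/4x^2$ and $\ddot x=-|\mathbf X|^2-W'$, the exact equations are

$$
\dot{\mathbf Z}=-ix\mathbf Z+\frac{iq}{x}\mathbf X,\qquad \dot I=\frac qx\,\mathbf X\cdot\mathbf Y,\qquad
\dot P=-I-W'+\frac{\dot x\,\mathbf X\cdot\mathbf Y-q|\mathbf X|^2}{2x^2}.
$$

By (19), $|\dot x|\le Cx$ and $1+I\le Cx$. Hence $q$ and $\dot I$ are bounded. Take

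$$
\mathcal N_2^2=\delta x^2+\delta P^2+\delta I^2+\frac{|\delta\mathbf Z|^2}{1+I}.
$$

The variations of $|\mathbf X|^2$ and $\mathbf X\cdot\mathbf Y$ are at most $C|\mathbf Z||\delta\mathbf Z|\le Cx\mathcal N_2$. It follows in turn that $\delta\dot x$, $\delta q$, $\delta\dot I$ and $\delta\dot P$ are $O(\mathcal N_2)$, and that

$$
\delta\dot{\mathbf Z}=-ix\,\delta\mathbf Z+O\big(\sqrt{1+I}\,\mathcal N_2\big).
$$

The first term does not change $|\delta\mathbf Z|$. Thus $d\mathcal N_2^2/dt\le C\mathcal N_2^2$.

**Joining the regions.** For $1\le|x|\le2$ all variables are bounded, so the two norms are uniformly equivalent. Interpolating between $\mathcal N_1^2$ and $\mathcal N_2^2$ with a smooth cutoff in $x$ gives a norm with $d\mathcal N^2/dt\le C\mathcal N^2$ everywhere on the energy surface. On a bounded orbit it is equivalent to the Euclidean norm. Restoring the unit of time, we obtain $\chi\le C\kappa$.

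Together with (18) and $h\le4\chi$, this establishes the threshold.

**Theorem 2.** *Let $U$ satisfy (U), and fix $0<K_-<1<K_+$. There are $c,C,\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, the system (2) with $V=m_s^2v^2U(\rho/v)$ has the following properties.*

- *(a) If $0\le E\le K_-E_*$, then $h(E)$ and $\chi(E)$ are at most $Cm_s\exp(-c/\epsilon)$.*
- *(b) If $(1+\epsilon^2)E_*\le E\le K_+E_*$, then both $h(E)$ and $\chi(E)$ lie between $c$ and $C$ times $\sqrt{m_sm_A}\,(E/E_*-1)^{1/4}$.*

## IV. Comparison With the Curvature Criterion

For one component of $\mathbf A$, the Hessian of the potential in (2) has determinant $e^2\rho^2(V''-3e^2A^2)$. At $\rho=v$ it changes sign at $e^2A^2=m_s^2/3$, which is the threshold of [1]. For the potential (15), this configuration has energy $\frac83E_*$. Theorem 1 shows that chaos is present well below that energy, at every coupling.

One may instead ask for the lowest energy at which the determinant becomes negative. This gives $[1-\frac73\exp(-\frac43)]E_*\approx0.385\,E_*$ for the Coleman–Weinberg potential [4], and $\frac{11}{27}E_*$ for the Higgs potential [1,3]. At weak coupling, Theorem 2(a) shows that every orbit has exponentially small exponents on both sides of these values.

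The transition occurs when the scalar field can first reach $\rho=0$. There the photon frequency $e|\rho|$ vanishes and adiabatic invariance fails. For the one-loop potential with $\lambda=O(e^4)$, the threshold is

$$
E_*=\frac{m_s^2v^2}{16}\approx\frac{3e^4v^4}{128\pi^2},
$$

the full condensation energy of the vacuum.

Theorem 1 has three further consequences.

- A bare mass creates no energy threshold. For $V=\frac12m_0^2\rho^2$ there are horseshoes at every $E>0$. The mass narrows the allowed ratios in (13), since $\Lambda-1\approx4\exp(-\pi m_0^2/2eu)$ at low energy and $M=0$.
- The curvature estimate of the critical energy grows with the angular momentum [5], but no value of $M$ removes chaos above $E_*$.
- Higher-loop terms $\rho^4\ln^n\rho^2$ are $C^3$ and have zero second derivative at the origin. For massless SED with $M=0$, the constant in (5) is therefore $\Lambda=(1+\sqrt2)^4$ at every energy above $E_*$ and at every finite loop order. The same value holds for the $x^2y^2$ model.

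## V. Conclusions

The stabilization of the vacuum proposed in [1] does take place, and its range is set by the depth of the effective potential. At any fixed energy ratio $E/E_*<1$, the rate of instability is exponentially small in $1/e$ at weak coupling. At any fixed ratio $E/E_*>1$ it is of order $\sqrt{m_sm_A}$, much larger than the scalar mass. Above threshold it follows the quartic scaling of the $x^2y^2$ model, with the energy counted from $E_*$.

These theorems concern the Hamiltonian (2). It is exact for homogeneous classical fields. For the quantum theory it is the approximation adopted in [1], which omits derivative corrections and the dependence of the loops on $\mathbf A$. We have not shown that the entropy is exactly zero below $E_*$, and we have not computed $c$, $C$ or $\epsilon_0$.

It also remains open whether the chaotic orbits fill a positive volume. For the standard map at large parameter, full Hausdorff dimension was first proved for generic parameters [22], and positive volume only recently [23]. The latter proofs use a parameter that is large over most of phase space. In SED the twist is large only near the valley, and orbits can leave that region, so a further idea is needed.
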